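\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cM}{{\cal M}}
\newcommand{\cA}{{\cal A}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ei}{\operatorname{Ei}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}

\title{Widths of Thermal Landau Levels and the\\
End of the Hole Branch in a Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Hard Thermal Loop Dirac equation in a constant magnetic field is
analysed with its imaginary part retained. First, the self-energy in
every Landau level is reduced to standard functions and one master
function, and no stable mode is found to exist at any non-zero field.
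Secondly, we obtain the complex energies of particles and holes in a
weak field, uniformly in the Landau level at bounded momentum. The
widths are non-perturbative. At rest the width is
$\frac{\pi}{4}\cM\exp(-\cM^2/eB-\frac13)$, where $\cM$ is the thermal
mass. Finally, we prove for all field strengths that the additional
branch found by Elmfors near the light cone is not a peak of the
spectral function. The weight around it is less than both $0.14$ and
$0.35\,eB/\cM^2$. For weak fields we also determine where this branch
terminates the hole branch, and the line shape there.
\end{abstract}

\section{Introduction}
\label{s:intro}

A massless fermion in a hot gauge plasma propagates either as a particle
or as a hole, each with a gap $\cM$, where $\cM^2=e^2T^2/8$ in
QED~\cite{KW}. Both modes are stable in the Hard Thermal Loop (HTL)
approximation~\cite{HTL}. A magnetic field with $eB\sim\cM^2$ changes
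this spectrum at leading order, so it has to be included exactly.

A Dirac equation for weak fields was derived by Elmfors, Persson and
Skagerstam~\cite{EPS}. Elmfors~\cite{E95} then diagonalized the HTL
equation for arbitrary $eB$, leaving three numerical integrals for each
Landau level. He solved its real part, found a new branch next to the
light cone, the partner of the hole, and asked whether it carries
appreciable spectral weight. In Ref.~\cite{E96} he computed the spectral
function of the lowest level numerically at two momenta and checked its
normalization. He also cautioned that the imaginary part is not
negligible where the partner appears. Later work includes numerical
solutions of one-loop dispersion relations~\cite{ST} and an expansion in
$eB$~\cite{DBRM}. Ghosh and Shovkovy~\cite{GS} obtained one-loop damping
rates as sums over Landau levels, on the vacuum mass shell and without
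HTL resummation. To our knowledge, neither the complex energies of the
resummed modes nor a bound on the weight of the partner has been derived.

We treat these questions analytically. Section~\ref{s:closed} gives the
self-energy in all levels and shows that the propagator has no real
poles. In Section~\ref{s:weak} we locate the particle and hole poles in a
weak field, with the results in Eqs.~(\ref{shift}) and (\ref{width}).
The question of Ref.~\cite{E95} is answered in Section~\ref{s:partner},
for every field strength and momentum, by Eqs.~(\ref{mono}) and
(\ref{weight}).

\section{HTL self-energy in all Landau levels}
\label{s:closed}

We take the field along the $z$-axis, neglect the vacuum mass, and write
$b=eB>0$, $p=p_z$ and $\omega=p_0$. The inverse retarded propagator of a
right-handed fermion is~\cite{HTL,E95}
\begin{equation}
 K=\omega-\bsig\cdot\bPi-\Sigma\ ,\qquad
 \Sigma=\cM^2\left\langle\frac{1-\bsig\cdot\bu}{\omega-\bu\cdot\bPi}
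 \right\rangle\ ,\qquad \im\omega>0\ .
 \label{K}
\end{equation}
The average is over unit vectors $\bu$, and $[\Pi_x,\Pi_y]=ib$. The
left-handed spectrum follows from $p\to-p$. The Landau states $|n\rangle$
are lowered by $(\Pi_x+i\Pi_y)/\sqrt{2b}$. The azimuthal average makes
$K$ block diagonal in the pairs $|n,\uparrow\rangle$,
$|n-1,\downarrow\rangle$, with blocks
\begin{equation}
 K_n=\begin{pmatrix}\omega-p&-p_\perp\\-p_\perp&\omega+p\end{pmatrix}
 -\cM^2\begin{pmatrix}U_n-V_n&-W_n\\-W_n&U_{n-1}+V_{n-1}\end{pmatrix}\ ,
 \label{Kn}
\end{equation}
where $p_\perp=\sqrt{2nb}$. The functions $U_n$, $V_n$ and $W_n$ come
from the numerators $1$, $u_z$ and $u_x\pm iu_y$. For $n=0$ only the
upper left entry is present. We shall use the oscillator matrix elements
\begin{align}
 y_0(\tau)&\equiv\langle n|e^{i\tau\Pi_x}|n\rangle
   =e^{-b\tau^2/4}L_n(b\tau^2/2)\ ,\nonumber\\
 y_1(\tau)&\equiv-i\langle n-1|e^{i\tau\Pi_x}|n\rangle
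   =\tau\sqrt{\frac{b}{2n}}\,e^{-b\tau^2/4}L^1_{n-1}(b\tau^2/2)\ .
 \label{y}
\end{align}

For $n=0$, $y_0$ is the Fourier transform of the Wigner distribution
$e^{-\ell_\perp^2/b}/(\pi b)$. Hence $U_0$ and $V_0$ are Gaussian averages
of the field-free expressions $Q/\ell$ and $p(\omega Q-\ell)/\ell^3$,
where $\ell^2=p^2+\ell_\perp^2$ and
\begin{equation}
 Q(\omega,\ell)=\frac12\ln\frac{\omega+\ell}{\omega-\ell}\ .
\end{equation}
With $z=(\omega^2-p^2)/b$ we define $\Lambda=2Q(\omega,p)$ and
\begin{equation}
 F(z)=\int_0^\infty\frac{e^{-v}dv}{z-v}=-e^{-z}E_1(-z)\ ,\qquad
 U=\frac2b\int_{|p|}^\infty d\ell\,e^{(p^2-\ell^2)/b}\,Q(\omega,\ell)\ .
 \label{master}
\end{equation}
Since $(\omega Q-\ell)/\ell^2=\ell/(\omega^2-\ell^2)-
\partial_\ell(\omega Q/\ell)$, one partial integration gives
\begin{equation}
 U_0=U\ ,\qquad V_0=\frac1b\,(pF+\omega\Lambda-2\omega pU)\ .
 \label{UV0}
\end{equation}
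The generating function of the Laguerre polynomials turns a sum over
levels in \eq{y} into another Gaussian, so that
\begin{equation}
 \sum_{n\ge0}t^nU_n(b)=\frac1{1-t}\,U_0\Bigl(b\,\frac{1+t}{1-t}\Bigr)\ ,
 \label{gen}
\end{equation}
and likewise for $V_n$. Thus $U_n$ and $V_n$ are obtained by applying a
polynomial in $b\partial_b$ to \eq{UV0}. From \eq{master} we have
\begin{equation}
 \frac{dF}{dz}=\frac1z-F\ ,\qquad b\,\partial_\omega U=-F\ ,\qquad
 b\,\partial_pU=2pU-\Lambda\ .
 \label{der}
\end{equation}
Dimensional analysis then shows that no new function is ever generated:
\begin{equation}
 b\,\partial_bF=zF-1\ ,\qquad
 (1+2b\,\partial_b)U=\frac1b\,(\omega F+p\Lambda-2p^2U)=U_1\ .
 \label{db}
\end{equation}
The off-diagonal entries follow from the expectation value in $|n\rangle$
of $\langle(\omega-\bu\cdot\bPi)(\omega-\bu\cdot\bPi)^{-1}\rangle=1$,
which reads
\begin{equation}
 \sqrt{2(n+1)b}\;W_{n+1}+\sqrt{2nb}\;W_n=2(\omega U_n-pV_n-1)\ .
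 \label{ward}
\end{equation}
We conclude that \emph{in every level, $U_n$, $V_n$ and $p_\perp W_n$ are
linear combinations of $1$, $\Lambda$, $F$ and $U$, with coefficients
polynomial in $\omega$, $p$ and $1/b$}. The imaginary parts require no
integration, because on the real axis
\begin{gather}
 \im\Lambda=-\pi\sgn(p)\,\theta(-z)\ ,\qquad
 \im F=-\pi\sgn(\omega)\,\theta(z)\,e^{-z}\ ,\nonumber\\
 \im U=-\frac{\pi^{3/2}}{2\sqrt b}\,e^{p^2/b}
 \erfc\frac{\max(|\omega|,|p|)}{\sqrt b}\ .
 \label{im}
\end{gather}

For estimates it is useful to have a form in which positivity is
manifest. Following Refs.~\cite{E95,E96} we diagonalize $\bu\cdot\bPi$ at
fixed $\bu$. Its eigenvalues are $u_zp+u_\perp\sqrt b\,x$, and the state
$|n\rangle$ becomes, up to an azimuthal phase, the normalized Hermite
function $h_n(x)\propto H_n(x)e^{-x^2/2}$. The substitution $u_z=\tanh y$
gives
\begin{gather}
 \Sigma_n(\omega)=\int d\omega'\,\frac{\rho_n(\omega')}{\omega-\omega'}\ ,
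 \qquad
 \rho_n(\omega)=\frac{\cM^2}{2\sqrt b}\int_{-\infty}^\infty
 \frac{dy}{\cosh^2y}\;w\,w^T\ ,\nonumber\\
 w=\begin{pmatrix}e^{-y/2}h_n(x)\\-e^{y/2}h_{n-1}(x)\end{pmatrix}\ ,
 \qquad x=\frac{\omega\cosh y-p\sinh y}{\sqrt b}\ .
 \label{rho}
\end{gather}
When $\omega$ is shifted by $\delta$, the integrand changes by at most a
constant times $\min(1/\cosh y,|\delta|)$. Therefore $\rho_n$ is H\"older
continuous, and $K_n$ is continuous up to the real axis, including the
light cone.

We can now exclude stable modes. In the upper half plane $K_n$ is
invertible since $\im K_n\ge\im\omega$. For real $\omega$, the equation
$K_n\xi=0$ implies $\xi^\dagger\rho_n\xi=0$. This has no non-zero
solution for $n=0$. For $n\ge1$ it requires
$\xi_1e^{-y}h_n(x)=\xi_2h_{n-1}(x)$ for all $y$, and there are three
cases.
\begin{itemize}
\item If $\omega\ne-p$, then $|x|$ grows like $e^{-y}$ as $y\to-\infty$.
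Comparing the leading powers gives $\xi=0$.
\item If $\omega=-p\ne0$, then $x\propto e^y$, and $\xi\ne0$ needs
$H_n\propto xH_{n-1}$. This holds only for $n=1$, with
$\xi\propto(\sqrt b,-\sqrt2\,p)^T$. For this vector $w^T\xi$ cancels the
denominator in $\Sigma_1$, and we find
$K_1\xi=-\sqrt2\,(b+\cM^2)(0,1)^T\ne0$.
\item If $\omega=p=0$, then $x=0$. Exactly one of $h_n(0)$ and
$h_{n-1}(0)$ vanishes, so $\xi$ has a single component. By \eq{ward},
$p_\perp W_n$ is $-2$ or $0$. The off-diagonal entry
$-p_\perp+\cM^2W_n$ is therefore non-zero, and $K_n\xi\ne0$.
\end{itemize}
It follows that \emph{for any $b>0$, $n$ and $p$ the propagator has no
pole on or above the real axis}. The spectral function
$\cA_n=-\pi^{-1}\im K_n^{-1}$ is continuous and non-negative. As
$\omega K_n^{-1}\to1$ for $\omega\to i\infty$, the Herglotz
representation gives $\int d\omega\,\cA_n=1$. This is the sum rule that
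was checked numerically in Ref.~\cite{E96}.

The strong-field limit of the lowest level is an immediate consequence.
At fixed $P=p/\sqrt b$, $\Sigma_0$ is $\cM^2/\sqrt b$ times a continuous
function of $\omega/\sqrt b$. In the variable $(\omega-p)\sqrt b/\cM^2$
the spectral distribution thus tends pointwise to a Lorentzian as
$b/\cM^2\to\infty$. Both have unit weight, so the convergence also holds
in $L^1$. The half-width is $\pi\rho_0(p)$, which by Eqs.~(\ref{UV0}) and
(\ref{im}) equals
\begin{equation}
 \Gamma=\frac{\pi\cM^2}{\sqrt{eB}}
 \left[\frac{\sqrt\pi}{2}(1+2P^2)\,e^{P^2}\erfc|P|-|P|\right]\ .
 \label{strong}
\end{equation}

\section{Complex dispersion relations in a weak field}
\label{s:weak}

We now let $b\to0$ at fixed $\cM$ and put $k^2=p^2+2nb$. All estimates in
this section are uniform in $n$ and $p$ for $k\le k_{\max}$, where
$k_{\max}$ is arbitrary but fixed. They cover the lowest levels as well
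as $n\sim1/b$. Positive constants are denoted by $C$.

Without the field the inverse propagator is $a-c\,\bsig\cdot\mathbf k$,
where
\begin{equation}
 a(\omega,k^2)=\omega-\cM^2\frac{Q}{k}\ ,\qquad
 c(\omega,k^2)=1-\cM^2\,\frac{\omega Q-k}{k^3}\ ,
\end{equation}
and $Q=Q(\omega,k)$. These satisfy $\omega a-k^2c=\omega^2-k^2-\cM^2$.
Let $E>k$ be the solution of $a=\kappa c$, with $\kappa=k$ for the
particle and $\kappa=-k$ for the hole~\cite{KW}. For $n=0$ only
$\kappa=p$ occurs, and $p/\kappa$ is to be read as $1$. We define
\begin{equation}
 m^2=E^2-k^2\ ,\qquad m_\parallel^2=E^2-p^2\ .
\end{equation}
Denoting $\partial/\partial k^2$ by a dot, we have at $\omega=E$
\begin{gather}
 a=\kappa c=\frac{m^2-\cM^2}{E-\kappa}\ ,\qquad
 \partial_\omega(a-\kappa c)=\frac{2\cM^2}{m^2}\ ,\nonumber\\
 \dot a=\frac{\cM^2-m^2}{2\kappa m^2}\ ,\qquad
 \kappa^2\dot c=E\dot a-c+1\ .
 \label{shell}
\end{gather}
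The coefficient $c$ equals $2/3$ at $k=0$. It cannot vanish for $k>0$,
since $a=0$ and $m=\cM$ would give $2Q=2Ek/m^2=\sinh2Q$. Hence $c$, $m$
and $E-k$ have positive lower bounds on both branches.

We first need the tails of the Hermite functions. The zeros $x_i$ of
$H_n$ satisfy $|x_i|<\sqrt{2n}$. For $n\ge1$ and $x>\sqrt{2n}$ put
\[
 s=\frac{H_n'}{H_n}=\sqrt{2n}\,\frac{h_{n-1}}{h_n}=\sum_i\frac1{x-x_i}\ ,
 \qquad 0\le\varepsilon\equiv-\frac{s'}{s}\le\frac1{x-\sqrt{2n}}\ .
\]
Hermite's equation becomes $s(2x+\varepsilon-s)=2n$. Since $s\to0$ at
infinity, $s$ is the smaller root. With $\tilde x=x+\varepsilon/2$ this
gives
\begin{equation}
 \frac{h_{n-1}}{h_n}=\frac{\sqrt{2n}}{\tilde x+\sqrt{\tilde x^2-2n}}\le1\ ,
 \qquad -\frac{h_n'}{h_n}=x-s\ge\sqrt{x^2-2n}\ .
 \label{tail}
\end{equation}
From the standard bound $|h_n|\le1$ and the product over the zeros we
obtain, also for $n=0$,
\begin{equation}
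 h_n(x)^2\le e^{-(x-\sqrt{2n})^2}\ ,\qquad
 |h_n(x+ix')|\le h_n(x)\,e^{x|x'|+x'^2/2}\ .
 \label{gauss}
\end{equation}
In \eq{rho} the Cauchy--Schwarz inequality gives
\[
 |\re x|-\sqrt{2n}\ \ge\ (|\re\omega|-k)\,\frac{\cosh y}{\sqrt b}\ ,
 \qquad\text{while}\qquad \im x=\im\omega\,\frac{\cosh y}{\sqrt b}\ .
\]
Thus $\|\rho_n\|\le Cb^{-1/2}e^{-(|\omega|-k)^2/b}$ for real
$|\omega|>k$. Moreover, for a small fixed $d<(E-k)/4$, the matrix
$\rho_n$ is analytic and $O(e^{-C/b})$ in the disc $|\omega-E|<2d$.

Next we continue $K_n$ from above into the disc $|\omega-E|<d$. Let
$\chi(\omega')$ be a smooth cutoff, equal to $1$ for $|\omega'|\le k+d$
and to $0$ for $|\omega'|\ge k+2d$. The part of the dispersion integral
containing $1-\chi$ is continued by deforming the contour inside the
larger disc, and it is exponentially small. The remainder is
$\cM^2\langle(1-\bsig\cdot\bu)\,\varphi(\bu\cdot\bPi)\rangle$, where
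$\varphi(\omega')=\chi(\omega')/(\omega-\omega')$. The Fourier transform
of $\varphi$ decreases faster than any power, so it is enough to
approximate the functions in \eq{y} with an error polynomial in $\tau$.
They obey $|y_\nu|\le1$ and, by Laguerre's equation,
\[
 y_\nu''+\frac{y_\nu'}{\tau}+\Bigl(\ell_\nu^2-\frac{\nu^2}{\tau^2}\Bigr)y_\nu
 =\frac{b^2\tau^2}{4}\,y_\nu\ ,\qquad
 \ell_0^2=p_\perp^2+b\ ,\quad\ell_1=p_\perp\ .
\]
If the right-hand side is dropped, $(y'+\nu y/\tau)^2+\ell_\nu^2y^2$ does
not increase with $\tau$ for any solution $y$. The retarded Green
function is therefore bounded by $\tau$, and we get a uniform version of
Hilb's formula~\cite{Szego},
\[
 |y_\nu(\tau)-J_\nu(\ell_\nu\tau)|\le b^2\tau^4/12\ .
\]
The Bessel functions are the azimuthal averages for a classical
transverse momentum $\ell_\nu$. Up to $O(b^2)$, the diagonal entries of
$K_n$ are thus $a\mp pc$ evaluated at $k^2\pm b$, and the off-diagonal
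entries are $-p_\perp c$. This is the weak-field equation of
Ref.~\cite{EPS}, now with a uniform error:
\begin{equation}
 K_n=(a-bp\,\dot c)-(pc-b\,\dot a)\,\sigma_z-p_\perp c\,\sigma_x+O(b^2)\ .
 \label{Kweak}
\end{equation}

The same expansion holds for $K_n-i\pi\rho_n$, which is real and
symmetric on the real axis. We take $d$ so small that $c$ stays away from
zero in the disc and $E$ is the only zero of $a-\kappa c$ there. For
$n\ge1$ we have $b/k=O(\sqrt b)$. The two eigenvalues of $K_n-i\pi\rho_n$
are then analytic and differ by $2kc\,[1+O(\sqrt b)]$. The one belonging
to $\kappa$ is
\[
 \lambda(\omega)=a-\kappa c+\frac{bp}{\kappa}(\dot a-\kappa\dot c)
 +O(b^{3/2})\ ,
\]
and this formula holds for $n=0$ as well. By \eq{shell}, $\lambda$
vanishes at the real energy
\begin{equation}
 \hat E=E+\frac{eB\,p}{4\cM^2\kappa^3}
 \Bigl[2\kappa m^2-(m^2-\cM^2)(3E+\kappa)\Bigr]+O(b^{3/2})\ .
 \label{shift}
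\end{equation}
For $n=0$ and small $p$ the shift is $b/(6\cM)-7bp/(45\cM^2)$, in
agreement with Eq.~(3.6) of Ref.~\cite{E96}. For $n\ge1$ the normalized
eigenvector $\psi$ at $\hat E$ has
\begin{equation}
 \psi_1^2\simeq\frac{\kappa+p}{2\kappa}\ge Cb\ ,\qquad
 \frac{\psi_2}{\psi_1}\simeq\frac{\kappa-p}{p_\perp}\ .
 \label{psi}
\end{equation}
The relative errors are $O(\sqrt b)$ even when one component is small.
The reason is that $\psi_1\psi_2$ is fixed by the ratio of the
$\sigma_x$ term in \eq{Kweak} to the eigenvalue difference.

The width is governed by $\psi^T\rho_n(\hat E)\psi$. In \eq{rho} we write
$x=x_0\cosh(y-\eta)$, where $x_0^2=(\hat E^2-p^2)/b$ and
$\tanh\eta=p/\hat E$. Equation~(\ref{tail}) gives
\[
 h_n(x)^2\le h_n(x_0)^2\exp\Bigl[-x_0\sqrt{x_0^2-2n}\;(y-\eta)^2\Bigr]\ .
\]
It also shows that this exponent is exact up to a factor
$1+O(b)+O((y-\eta)^2)$ near $y=\eta$. As
$x_0\sqrt{x_0^2-2n}=mm_\parallel/b+O(1)$, Laplace's method applies and
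supplies a factor $(\pi b/mm_\parallel)^{1/2}$. At $y=\eta$ we have
$e^\eta\simeq m_\parallel/(E-p)$ and
$h_{n-1}/h_n\simeq p_\perp/(m_\parallel+m)$. Therefore
$\psi^Tw\simeq\beta\,e^{-\eta/2}\psi_1h_n(x_0)$, where
\begin{equation}
 \beta=1-\frac{\kappa-p}{E-p}\,\frac{m_\parallel}{m_\parallel+m}
 \ >\ \frac{m}{m_\parallel+m}\ .
 \label{beta}
\end{equation}
The inequality follows from $\kappa<E$ and shows that the two spin
components never cancel. Collecting the factors, we obtain
\[
 \psi^T\rho_n\psi=\frac{\cM^2}{2}\sqrt{\frac{\pi}{mm_\parallel}}\;
 \frac{m_\parallel(E-p)}{E^2}\,\frac{\kappa+p}{2\kappa}\,
 \beta^2h_n(x_0)^2\,\bigl[1+O(\sqrt b)\bigr]\ .
\]
The same Gaussian bound gives $\|\rho_n(\hat E)\|\le Ch_n(x_0)^2$, so
$\psi^T\rho_n\psi\ge Cb\,\|\rho_n(\hat E)\|$.

This lower bound justifies the golden rule. The eigenvalue of the full
$K_n$ differs from $\lambda$ by an analytic function that is
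$O(e^{-C/b})$ in the disc. By Rouch\'e's theorem it has exactly one zero
there, exponentially close to $\hat E$. Its value at $\hat E$ is
$i\pi\psi^T\rho_n\psi+O(\|\rho_n\|^2/\sqrt b)$, and the second term is
exponentially small relative to the first. Dividing by
$\partial_\omega\lambda=2\cM^2/m^2+O(b)$, we find that \emph{each
particle and hole mode becomes a pole at $\hat E-i\Gamma$, with $\hat E$
given by \eq{shift} and}
\begin{equation}
 \Gamma=\frac{\pi^{3/2}}{8}\,\frac{m^{3/2}m_\parallel^{1/2}(E-p)}{E^2}
 \Bigl(1+\frac p\kappa\Bigr)\beta^2\,
 h_n^2\Biggl(\sqrt{\frac{\hat E^2-p^2}{eB}}\,\Biggr)
 \bigl[1+O(\sqrt b)\bigr]\ .
 \label{width}
\end{equation}
The argument of $h_n$ must contain $\hat E$ and not $E$, since the shift
changes $\Gamma$ by a factor of order one. The remainder in \eq{shift}
only affects the error term.

In the lowest level \eq{width} reduces to
\begin{equation}
 \Gamma\simeq\frac\pi4\,\frac{m^2(E-p)}{E^2}\,e^{-(\hat E^2-p^2)/eB}\ ,
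 \qquad
 \Gamma\big|_{p=0}\simeq\frac\pi4\,\cM\,e^{-\cM^2/eB-1/3}\ .
\end{equation}
In high levels, with $p_\perp>0$ fixed, we use the Plancherel--Rotach
formula~\cite{Szego}. For $x/\sqrt{2n}$ in a compact subset of
$(1,\infty)$ it gives
$\ln h_n^2=-2\int_{\sqrt{2n}}^x\sqrt{x'^2-2n}\,dx'+O(\ln n)$, and hence
\begin{equation}
 \lim_{b\to0}\,b\ln\frac\cM\Gamma
 =mm_\parallel-p_\perp^2\ln\frac{m_\parallel+m}{p_\perp}\ .
\end{equation}
For $p_\perp\gg m$ this becomes $2m^3/3p_\perp$, a tunnelling exponent of
the kind familiar from pair creation in a magnetic field~\cite{Erber}.
None of these widths can be seen at any finite order in $eB$.

\section{The hole branch and its partner}
\label{s:partner}

The partner was found in the lowest level, on the side $p=-q<0$ where the
holes propagate. We now allow any field strength and use units with
$b=1$. For real $\omega>q$ we write $K_0=R+iI$ and $\cA=\cA_0$, and a
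prime means $\partial_\omega$. The dispersion relation solved in
Refs.~\cite{E95,E96} is $R=0$.

By \eq{UV0}, $K_0=\omega+q-\cM^2[(1-2q\omega)U+qF-\omega\Lambda]$. The
master function drops out after two differentiations with \eq{der}:
\begin{equation}
 K_0''=2\cM^2(\omega+q)\,\frac{dF}{dz}\ ,\qquad F=e^{-z}(\Ei z-i\pi)\ .
 \label{K2}
\end{equation}
In terms of real and imaginary parts,
\begin{equation}
 I''=2\pi\cM^2(\omega+q)e^{-z}\ ,\qquad R''=rI''\ ,\qquad
 r=\frac1\pi\Bigl(\frac{e^z}{z}-\Ei z\Bigr)\ .
 \label{r}
\end{equation}
At infinity $K_0'\to1$ and $I\to0$, so $I>0$ and $I'<0$. Integrating
\eq{K2} from infinity gives
\begin{equation}
 R'=1+\cM^2\Bigl[\Bigl(1+\frac q\omega\Bigr)\re F
 -q\int_\omega^\infty\frac{d\tilde\omega}{\tilde\omega^2}\,
 \re F(\tilde\omega^2-q^2)\Bigr]\ ,
 \label{R1}
\end{equation}
which tends to $-\infty$ at the light cone.

Since $dr/dz=-e^z/(\pi z^2)$, the function $r$ decreases from $+\infty$
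to $-\infty$ and has one zero $z_1$. Thus $R$ is convex for $z<z_1$, and
it is concave with $R'>1$ beyond. It falls to a single minimum at some
$\omega_m$ and then rises to infinity. There are at most two branches,
and there are two precisely when $R(q)>0>R(\omega_m)$. The upper zero
$\omega_h$ is the hole and the lower zero $\omega_*$ is the partner.

The maximum of $\re F$ is at $z_1$ and equals $1/z_1$. The series
$\Ei z=\gamma+\ln z+\sum_{j\ge1}z^j/(j\,j!)$ gives
$\Ei(4/3)<2.82<\frac34e^{4/3}$. Hence $z_1>4/3$ and $\re F<3/4$. The
condition $R'=0$ in \eq{R1} then implies
\begin{equation}
 \frac1{\cM^2}<\Bigl(1+\frac q\omega\Bigr)\Bigl(\frac38-\re F\Bigr)
 \qquad\text{at }\omega=\omega_m\ .
 \label{atmin}
\end{equation}
Now $\re F$ increases up to $z_1$, and $\re F(0.6)>0.42>3/8$. Therefore,
with the units restored,
\begin{equation}
 \omega_*^2-p^2<\omega_m^2-p^2<0.6\,eB\ .
 \label{loc}
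\end{equation}

To find the shape of the spectral function we put $X=R/I$ and
$t=R'/|I'|$. Then $1/(\pi\cA)=I(1+X^2)$, and
\begin{equation}
 \Bigl(\frac1{\pi\cA}\Bigr)'=|I'|\,(X^2+2Xt-1)\ .
 \label{Aprime}
\end{equation}
The ratio $t$ is strictly increasing. Indeed,
$|I'|=\int_\omega^\infty I''$ and $R'=1-\int_\omega^\infty rI''$, so
\[
 I'^2\,t'=I''(\omega)\Bigl[1+\int_\omega^\infty d\tilde\omega\,
 \bigl(r(\omega)-r(\tilde\omega)\bigr)I''(\tilde\omega)\Bigr]>0\ .
\]
For $q<\omega\le\omega_*$ we have $t<0$, and hence
$0\le R=\int_\omega^{\omega_*}|t||I'|\le|t(\omega)|\,I(\omega)$. This
means that $X^2+2Xt\le0$, and \eq{Aprime} gives
\begin{equation}
 \cA'(\omega)>0\qquad\text{for }|p|<\omega\le\omega_*\ .
 \label{mono}
\end{equation}
\emph{The spectral function rises strictly from the light cone through
the partner, for every field strength and momentum.} Above $\omega_h$,
both $X$ and $t$ are positive and increasing, and $X\to\infty$.
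Equation~(\ref{Aprime}) then shows that $\cA$ has exactly one maximum
there, which is the hole peak.

Since the partner has no peak, we bound the weight $Z$ of the whole
interval $q<\omega<\omega_m$ on which $R$ falls. This interval contains
the partner and ends at the turning point that separates it from the
hole. On it $\cA\le1/(\pi I(\omega_m))$. From \eq{r} and inequality
7.1.13 of Ref.~\cite{AS},
\[
 I\ge\pi\cM^2\int_\omega^\infty d\ell\,e^{q^2-\ell^2}
 >\frac{\pi\cM^2e^{-z}}{\omega+\sqrt{\omega^2+2}}\ .
\]
We use $(\omega-q)(1+q/\omega)=z/\omega$ and $\omega^2\ge z$ to obtain
\begin{equation}
 Z<\frac{e^z\,\bigl(z+\sqrt{z^2+2z}\,\bigr)}{\pi^2\cM^2\,(1+q/\omega)}
 \qquad\text{at }\omega=\omega_m\ .
 \label{Zb}
\end{equation}
For $z<0.6$ this is less than $0.35/\cM^2$. We can also eliminate $\cM$
by means of \eq{atmin}. In this range $\frac38e^z\le\frac38+z$ and
$\Ei z\ge\gamma+\ln z+z$, so that
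\[
 \pi^2Z<\bigl(z+\sqrt{2.6\,z}\,\bigr)(-\ln z-0.2)
 \le e^{-1.2}+2\sqrt{2.6}\;e^{-1.1}<1.38\ ,
\]
where the two terms were maximized separately. For all $eB$ and $p<0$ we
thus have
\begin{equation}
 Z=\int_{|p|}^{\omega_m}d\omega\,\cA(\omega)
 <\min\Bigl(0.14\ ,\ 0.35\,\frac{eB}{\cM^2}\Bigr)\ .
 \label{weight}
\end{equation}

In a weak field the region where the two branches meet can be solved
explicitly. Let $\cM\gg1$ and $q\ge\cM$, with $z$ bounded. In the
Gaussian average for $U_0-V_0$ we put $\ell^2=q^2+v$ and
$2Q=2\ln(\omega+\ell)-\ln(z-v+i0)$. Expanding $\ell$ and $\omega$ around
$q$ gives
\begin{equation}
 K_0=\frac{\cM^2}{q}\Bigl[f(z)-\alpha+O(\cM^{-2}\ln\cM)\Bigr]\ ,\qquad
 \alpha=\ln4q^2-1-\frac{2q^2}{\cM^2}\ ,
 \label{scal}
\end{equation}
where
\[
 f(z)=\int_0^\infty dv\,e^{-v}\ln(z-v+i0)=\ln z-F(z)\ ,\qquad
 \frac{df}{dz}=F\ .
\]
The real part of $f$ starts from $-\gamma$. It has its minimum $\ln z_0$
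at the zero $z_0=0.3725\ldots$ of $\Ei$. By \eq{loc}, bounded $z$ is
enough to decide whether $R$ has zeros. Since $\alpha$ decreases with
$q$, the partner leaves the light cone at $\alpha=-\gamma$ and joins the
hole at $\alpha=\ln z_0$. In ordinary units these two momenta are given by
\begin{equation}
 \frac{2p^2}{\cM^2}-\ln\frac{2p^2}{\cM^2}=\ln\frac{2\cM^2}{eB}-1+
 \begin{cases}\gamma&\text{(the partner appears)},\\
 -\ln z_0&\text{(both branches end)},\end{cases}
 \label{end}
\end{equation}
up to terms of order $(eB/\cM^2)\ln(\cM^2/eB)$. The hole branch, which
extends to infinite momentum without the field, therefore stops at
$p^2\simeq\frac12\cM^2\ln(\cM^2/eB)$.

At fixed $\alpha$ the line shape approaches
\begin{equation}
 \cA\,d\omega=\frac{eB}{2\cM^2}\,\frac{e^{-z}\,dz}{|f(z)-\alpha|^2}\ ,
 \label{shape}
\end{equation}
so the power of $eB/\cM^2$ in \eq{weight} cannot be improved. The
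derivative of $e^z|f-\alpha|^2$ is $e^z[(\ln z-\alpha)^2-|F|^2]$, and the
stationary points solve $\ln z\pm|F|=\alpha$.

The upper sign gives no solution for $\alpha\le-\gamma$. This is obvious
for $z\ge e^{-\gamma}$. For smaller $z$, put $L=-\ln z-\gamma$. Then
$0<\Ei z+L<1.4z$, while $zL$ and $zL^2$ are less than $1/3$. Hence
\[
 e^{2z}|F|^2\ge L^2-2.8\,zL+\pi^2>(1+4z)L^2\ge e^{2z}L^2\ ,
\]
that is, $|F|>L$. With the lower sign, $\ln z-|F|$ has the derivative
$|F|+(1-\re F/|F|)/z>0$ and takes every real value once. From the
momentum where the partner appears onwards, the profile (\ref{shape})
thus has exactly one peak, located at
\begin{equation}
 \ln z-e^{-z}\sqrt{(\Ei z)^2+\pi^2}=\alpha\ .
\end{equation}
This peak moves smoothly towards the light cone as $|p|$ grows, and it is
unaffected when the two zeros of $R$ meet.

We close with the range of validity. All results concern the propagator
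(\ref{K}), which describes the plasma at small coupling when momenta and
$\sqrt{eB}$ are well below $T$. Collisions are of higher order and add a
width of order $e^2T\ln(1/e)$~\cite{BI}. For momenta of order $\cM$, the
width (\ref{width}) dominates over this when
$\cM^2/\ln(1/e)\ll eB\ll\cM^2$. For $eB\sim\cM^2$ we have no explicit
formula for the poles, but the expressions of Section~\ref{s:closed} and
Eqs.~(\ref{loc}), (\ref{mono}) and (\ref{weight}) hold there without
further approximation. The zeros of the real part close to the light cone
have been classified only for $n=0$, where the partner was found.

\end{document}
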